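\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
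\newcommand{\dip}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The critical strength of genetic drift for hybrid zones with long range dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much genetic drift a hybrid zone can withstand when dispersal is heavy tailed, answering a question of Becker, Etheridge and Letter. The population is the spatial $\Lambda$-Fleming--Viot process on $\RR^d$, $d\ge2$, with selection against heterozygotes and $\alpha$-stable radii, $1<\alpha<2$. On the spatial scale $n$, drift of impact $u$ multiplies the strength of selection by $n^{-\theta u+O(u^2)}$, up to a bounded factor, where $\theta$ is explicit. For weak selection and any vanishing sequence of impacts, a sharp interface forms if and only if the reduced strength diverges. In the critical window we obtain the fractional Allen--Cahn equation. Beyond it, provided the impact is at most a power of the interface width, we obtain mean curvature flow, past singularities. When the unreduced strength $\beta_n$ is at most $(\log n)^\chi$ with $\chi<\alpha/2$, this gives a complete dichotomy: mean curvature flow is preserved exactly when $\log\beta_n-\theta u_n\log n\to\infty$.
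\end{abstract}

\section{Introduction}

When two populations meet and their hybrid offspring are at a disadvantage, the region in which both types occur stays narrow. Such \emph{hybrid zones} are common in nature \cite{BH}. Three forces shape them. Selection pushes each location towards a pure type, dispersal mixes different locations, and genetic drift, the randomness of reproduction at finite population density, perturbs both. Without drift, and with local dispersal, the balance is described by the Allen--Cahn equation, and on large scales the zone moves by mean curvature flow \cite{Chen}.

Many species occasionally disperse over very long distances, and it is natural to model their ancestral lineages by stable processes. In this work we find the strength of drift at which a hybrid zone in such a population is destroyed. If dispersal is caused by reproduction events of all sizes, then lineages can coalesce at all separations. As a result, drift weakens selection by a power of the spatial scale, in every dimension.

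\subsection{Hybrid zones and genetic drift}

A standard model for drift in a continuous habitat is the spatial $\Lambda$-Fleming--Viot process \cite{BEV10}. Each reproduction event replaces a fraction $u$ of the population in a ball, and this \emph{impact} measures the strength of drift. For balls of bounded radius, Etheridge, Freeman and Penington \cite{EFP} represented selection against heterozygotes by majority voting. They proved convergence to mean curvature flow on the spatial scale $n$ when the impact is polynomially small in $n$ and the rescaled width of the zone is much larger than $(\log n)^{-1/2}$. Etheridge, Gooding and Letter \cite{EGL} found a complementary regime in which drift overwhelms selection. Related results for lattice models are in \cite{HD}.

With long range dispersal the deterministic model is the fractional Allen--Cahn equation. Its sharp interface limit was studied by Imbert and Souganidis \cite{IS}, by Becker, Etheridge and Letter \cite{BEL} for $\alpha\in(1,2)$, and by Hasani and Patrizi \cite{HP} for $\alpha<1$. The authors of \cite{BEL} announce an extension to sufficiently weak drift. They ask for the critical strength of drift that decides whether mean curvature flow survives in the stable setting.

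Two regimes of the process with stable radii are well understood. For fixed impact and no selection, lineages converge to coalescing stable processes \cite{BEV13}. For rapidly vanishing impact, coalescence disappears and allele frequencies solve a fractional reaction-diffusion equation \cite{EVY,FP}. We shall see that the transition lies between these regimes.

Our starting point is that a majority vote has no selective effect once two of the three voters have a common ancestor. This observation underlies \cite{EGL}. Non-coalescence probabilities also renormalise the reaction term for voter model perturbations \cite{CMP,CDP} and for genic selection in the plane \cite{EFPS}. Here they decay like a power of time. Selective events must therefore be very frequent to have any effect, and a great many of them fall on the three voters while we wait to see whether those voters coalesce. We cannot discard these nested events. The main step of the proof, Proposition~\ref{resum}, controls them to all orders.

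The paper is organised as follows. Section~\ref{results} states the results. Section~\ref{three} studies three lineages without selection. Section~\ref{many} restores selection and compares the population with the fractional Allen--Cahn equation. Section~\ref{zone} treats the formation and motion of the interface. The appendix contains estimates for one and two lineages.

\section{Main Results}\label{results}

Fix $d\ge2$ and $\alpha\in(1,2)$. We use Ilmanen's formulation of mean curvature flow, which continues past singularities. Mean curvature means the sum of the principal curvatures.

\begin{definition}[Motion by mean curvature flow]
A closed set $Z\subset\RR^d\times[0,\infty)$ is a \emph{weak set flow} if every smooth mean curvature flow of compact embedded hypersurfaces that is disjoint from $Z$ at its initial time remains so. For closed $D\subset\RR^d$, the \emph{level set flow} $\cM(D)$ is the largest weak set flow whose time zero slice lies in $D$.
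\end{definition}

The level set flow exists, and agrees with the classical flow while the latter is smooth; see \cite{Ilm} and \cite[Section~8]{HW}.

Write $f(v)=v(1-v)(2v-1)$, and let
\[
\cA\phi(x)=-(-\Delta)^{\alpha/2}\phi(x)=C_{d,\alpha}\,\mathrm{p.v.}\!\int\frac{\phi(x+y)-\phi(x)}{|y|^{d+\alpha}}\,dy,
\qquad
C_{d,\alpha}=\frac{\alpha2^{\alpha-1}\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(1-\frac\alpha2)},
\]
with semigroup $Q_t$. Let $\Lambda$ be the measure $\sigma r^{-d-1-\alpha}\mathbf 1_{\{r\ge1\}}\,dr\,dz$ on balls $B=B_r(z)$, and set
\[
\lambda=\Lambda(B\ni0),\qquad J(y)=\int_{B\ni0,y}|B|^{-1}\Lambda(dB).
\]
By scaling, we can choose $\sigma$ so that $J(y)=C_{d,\alpha}|y|^{-d-\alpha}$ for $|y|\ge2$. The following is the process of \cite{EFP} with the radii of \cite{BEV13,EVY}.

\begin{definition}[The population]
Fix $u,\bs\in(0,1]$ and a Borel function $w_0:\RR^d\to[0,1]$. Events $(t,B)$ form a Poisson process of intensity $u^{-1}dt\otimes\Lambda(dB)$. At an event, a \emph{vote} is obtained by choosing $y$ uniformly in $B$ and returning $1$ with probability $w_{t-}(y)$, and $0$ otherwise. With probability $1-\bs$ the parental type $\iota$ is a single vote. With probability $\bs$ it is the majority of three independent votes. We set $w_t=(1-u)w_{t-}+u\iota$ on $B$, and leave $w$ unchanged elsewhere.
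\end{definition}

Each bounded set meets events at a finite rate, and each event consults at most three points. Hence $w_t(x)$ is determined by a finite recursion. The factor $u^{-1}$ is a choice of time unit that makes dispersal independent of $u$.

Given parameters $(u_n,\bs_n)$, we rescale by setting
\[
w^n_t(x)=w_{n^\alpha t}(nx),\qquad \bar w^n_t(x)=\EE w^n_t(x),\qquad \beta_n=\lambda\bs_nn^\alpha .
\]
We call $\beta_n$ the \emph{nominal} strength of selection. The following are in force throughout.

\begin{assumptions}\leavevmode
\begin{enumerate}[(A)]
\item $w^n_0=p$, where $p:\RR^d\to[0,1]$ is uniformly continuous.
\item Selection is weak: $\bs_n\to0$.
\end{enumerate}
\end{assumptions}

Neutral ancestral lineages evolve as follows. An event \emph{hits} each lineage in its ball independently with probability $u$. The lineages that are hit merge and jump to a uniform point of the ball. Start three lineages from independent uniform points of a ball with law $\lambda^{-1}\mathbf 1_{\{0\in B\}}\Lambda(dB)$, and let $\pi_u(t)$ be the probability that no two have merged by time $t$. The \emph{effective} strength of selection and the corresponding interface width are
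\[
S_n=\beta_n\,\pi_{u_n}(n^\alpha),\qquad \eps_n=S_n^{-1/\alpha}.
\]

Two constants appear in the result. With $\mathrm B$ the beta function, the first is
\begin{equation}\label{theta}
\theta=\frac{3(d+\alpha)\sin(\frac{\pi\alpha}2)}{2^{d+1}\pi}\,
\frac{\Gamma(\frac{d+\alpha}2)\Gamma(\frac{d-\alpha}2)}{\Gamma(\frac d2)\Gamma(\frac d2+1)}\,
\frac{\mathrm B(\frac{\alpha+1}2,\frac{d+1}2)}{\mathrm B(\frac{d+\alpha+1}2,\frac{d+1}2)} .
\end{equation}
In the plane this reduces to
\[
\theta=\frac{3\alpha(\alpha+2)(\alpha+4)}{16(\alpha+1)} .
\]
For the second, let $\cA_1$ be the operator $\cA$ in dimension one. By \cite[Lemma~2.1, Theorems~2.4 and~2.7]{CS}, there is a function $q\in C^2(\RR)$ with bounded derivatives, unique up to translation, such that
\begin{equation}\label{layer}
\cA_1q+f(q)=0,\quad q(-\infty)=0,\quad q(+\infty)=1,\quad 0<q'(z)\le C(1+|z|)^{-1-\alpha}.
\end{equation}
Set
\begin{equation}\label{mobility}
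\mathsf a(z)=\frac{C_{d,\alpha}}2\int_{\RR^d}\frac{q'(z+y_1)\,y_2^2}{|y|^{d+\alpha}}\,dy,\qquad
\mu=\frac{\int \mathsf a\,q'}{\int (q')^2}.
\end{equation}
Since $\alpha>1$, integrating out $y_2,\dots,y_d$ shows that $\mathsf a$ is a finite multiple of $q'*|\cdot|^{1-\alpha}$. So $\mathsf a$ is continuous and vanishes at infinity, and $0<\mu<\infty$.

\begin{theorem}\label{main}
There is $u_0=u_0(d,\alpha)>0$ such that, if $u_n\le u_0$, then
\begin{equation}\label{Sn}
\log S_n=\log\beta_n-\theta u_n\log n+O(u_n+u_n^2\log n),
\end{equation}
and the following hold.
\begin{enumerate}[(1)]
\item If $(S_n)$ is bounded, there is no sharp interface on any time scale:
\begin{equation}\label{nointerface}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{t\ge0,\ |x-y|\le\delta}|\bar w^n_t(x)-\bar w^n_t(y)|=0 .
\end{equation}
If $S_n\to0$, then $\bar w^n_t\to Q_tp$ uniformly in space and on bounded time intervals.
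\item If $S_n\to S\in(0,\infty)$ and $u_n\to0$, then $\bar w^n$ converges in the same sense to the solution of $\partial_tv=\cA v+Sf(v)$, $v_0=p$.
\item If $S_n\to\infty$ and $u_n\to0$, there are times $t_n\to0$ such that $\bar w^n_{t_n}\to\mathbf 1_{\{p>1/2\}}$, uniformly on $\{|p-\frac12|\ge a\}$ for each $a>0$.
\item For each $\eta\in(0,1]$ there is $c_\eta>0$ with the following property. Suppose that $S_n\to\infty$ and that, for large $n$,
\begin{equation}\label{range}
u_n\le\eps_n^{2+\eta},\qquad \eps_n\ge n^{-c_\eta}.
\end{equation}
Put $t=\tau/(\mu\eps_n^{2-\alpha})$. Then, locally uniformly in $(x,\tau)$ with $\tau>0$,
\[
\bar w^n_t(x)\to1\ \text{ outside }\cM(\{p\le\tfrac12\}),\qquad
\bar w^n_t(x)\to0\ \text{ outside }\cM(\{p\ge\tfrac12\}).
\]
\end{enumerate}
\end{theorem}

The limits in (3) and (4) are $0$ or $1$, so they also hold for $w^n_t(x)$ in probability. Suppose that $p<\frac12$ inside a smooth compact hypersurface and $p>\frac12$ outside it. Until the first singular time, the two level set flows in (4) are then the closed regions on either side of the classical flow.

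In terms of the impact, the threshold reads as follows. We no longer require $u_n\le u_0$.

\begin{corollary}[Critical strength of genetic drift]\label{critical}
Let $u_n\in(0,1]$ be arbitrary. Suppose that $\beta_n\to\infty$ and $\log\beta_n=o(\log n)$, and set
\[
u_n^*=\frac{\log\beta_n}{\theta\log n}.
\]
\begin{enumerate}[(1)]
\item If $\liminf u_n/u_n^*>1$, then \eqref{nointerface} holds and $\bar w^n_t\to Q_tp$. If $\limsup u_n/u_n^*<1$, then an interface forms as in Theorem~\ref{main}(3).
\item Suppose also that $\beta_n\le(\log n)^\chi$ for some $\chi<\alpha/2$. If $(u_n^*-u_n)\log n\to+\infty$, then $S_n\sim\beta_nn^{-\theta u_n}$ and the interface moves by mean curvature flow as in Theorem~\ref{main}(4). Otherwise \eqref{nointerface} holds along a subsequence.
\end{enumerate}
\end{corollary}

In part (2) the nominal width $\beta_n^{-1/\alpha}$ may be any power of $\log n$ with exponent in $(-\frac12,0)$. These are the powers allowed in \cite{EFP}.

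\begin{example}\leavevmode
\begin{enumerate}[(1)]
\item Take $\beta_n=(\log n)^\chi$ with $0<\chi<\alpha/2$, and $u_n=au_n^*$. For $a>1$ the zone dissolves. For $a=1$ the limit is the fractional Allen--Cahn equation with $S=1$. For $a<1$ the zone has width $\beta_n^{-(1-a)/\alpha}$ and moves by mean curvature flow. It moves faster than the deterministic model predicts, by the diverging factor $\beta_n^{a(2-\alpha)/\alpha}$.
\item Let $u_n\to0$, however slowly, and choose $\bs_n$ so that $S_n=\min\{\log(1/u_n),\log n\}$. Then \eqref{range} holds. So for every vanishing sequence of impacts, mean curvature flow sets in just above the critical strength of selection.
\end{enumerate}
\end{example}

\begin{remark}
We do not expect \eqref{range} to be necessary. When it fails but $u_n\to0$, we prove that the interface forms, but we do not identify its motion. We make no claim when $S_n\to\infty$ at fixed impact.
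\end{remark}

\begin{remark}
Our time scale agrees with that of \cite{IS}, but not with that of \cite{BEL}. The equation in \cite{BEL}, with parameters $\epsilon\ll I(\epsilon)$ and a constant $\sigma_\alpha$, is equation \eqref{AC} below run at speed $\epsilon^{-2}$, with $\eps^\alpha=\sigma_\alpha I(\epsilon)^{\alpha-2}\epsilon^2$. One unit of its time corresponds to flow time $\mu(\eps/\epsilon)^2$, which tends to zero. Section~\ref{zone} therefore gives a stationary limit in that scaling, in disagreement with the speed stated in \cite{BEL}. We use no result from that paper.
\end{remark}

\section{Majority voting on three lineages}\label{three}

In this section and the next we use the unscaled process. We write $\pi=\pi_u$, $b=\lambda\bs$ and $\jb x=1+|x|$, and $\|\cdot\|$ denotes total variation. Positive constants $c,C$ may change from line to line. They depend only on $d$ and $\alpha$ unless we say otherwise.

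\subsection{A probabilistic dual}

Let $w_B$ be the average of $w$ over $B$, and let $w^{B,\iota}$ be the state after an event in $B$ with parental type $\iota$. The parental type is $1$ with probability $w_B+\bs f(w_B)$. So the generator is $\cG_0+\cG_1$, where
\begin{align*}
\cG_0H(w)&=u^{-1}\int\big[w_BH(w^{B,1})+(1-w_B)H(w^{B,0})-H(w)\big]\Lambda(dB),\\
\cG_1H(w)&=\bs u^{-1}\int f(w_B)\big[H(w^{B,1})-H(w^{B,0})\big]\Lambda(dB).
\end{align*}
For a finite list of points $\bx$, let $H_\bx(w)=\prod_iw(x_i)$ and let $N_B$ be the number of these points in $B$. Define
\[
K(y)=\Lambda(B\ni0,y),\quad V(\bx)=\sum_{i<j}K(x_i-x_j),\quad \cF_x(w)=\lambda^{-1}\int_{B\ni x}f(w_B)\Lambda(dB).
\]
An event changes $H_\bx$ by at most $uN_B$. Hence
\begin{equation}\label{G0}
\big|\cG_0(H_\bx H_\by)-H_\bx\cG_0H_\by-H_\by\cG_0H_\bx\big|\le u\sum_{i,j}K(x_i-y_j).
\end{equation}
The quantities $u^{-1}[H_\bx(w^{B,1})-H_\bx(w^{B,0})]$ and $\sum_{i:x_i\in B}H_{\bx\setminus x_i}(w)$ both lie in $[0,N_B]$, and they agree if $N_B\le1$. Hence
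\begin{equation}\label{G1}
\Big|\cG_1H_\bx-b\sum_i\cF_{x_i}H_{\bx\setminus x_i}\Big|\le2\bs V(\bx).
\end{equation}

Expanding the products shows that $\cG_0$ acts on $H_\bx(w)$ as the generator of the neutral lineages acts on $\bx$. This is the usual moment duality \cite{BEV10}. A single lineage is a random walk $\xi$ with jump kernel $J$, whose semigroup we call $P_t$. The function $C_{d,\alpha}|y|^{-d-\alpha}-J(y)$ is non-negative and vanishes for $|y|\ge2$. So the stable process can be written as
\begin{equation}\label{split}
\xi_t+\xi'_t,\qquad\text{with $\xi'$ centred, independent of $\xi$, and }\ \EE|\xi'_t|^2\le Ct .
\end{equation}
The following estimates are proved in Section~\ref{appwalk}.

\begin{lemma}\label{walk}\leavevmode
\begin{enumerate}[(a)]
\item $c\jb y^{-\alpha}\le K(y)\le C\jb y^{-\alpha}$. If $r(B)$ is the radius of $B$ and $a<\alpha$, then $\int_{B\ni0,y}r(B)^a\Lambda(dB)\le C_a\jb y^{a-\alpha}$.
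\item $\EE\sup_{s\le t}|\xi_s|\le Ct^{1/\alpha}$. For $0<a<d$, $\EE\jb{x+\xi_t}^{-a}\le C_a\min\{\jb x^{-a},(1+t)^{-a/\alpha}\}$.
\item $\|P_t(x,\cdot)-P_t(y,\cdot)\|\le C\jb{x-y}(1+t)^{-1/\alpha}$ and $\|P_t(x,\cdot)-Q_t(x,\cdot)\|\le Ct^{-c}$.
\item $3\,\EE K(\xi_{2t})=\frac{\theta}{\alpha t}(1+O(t^{-c}))$ for $t\ge1$.
\end{enumerate}
\end{lemma}

Consider the three lineages that define $\pi$, and let $\tau_c$ be the time of their first merger. Let $\nu_t$ be the law of their positions restricted to $\{\tau_c>t\}$, so that $\nu_t$ has mass $\pi(t)$. Put
\[
F(v_1,v_2,v_3)=v_1v_2+v_2v_3+v_3v_1-2v_1v_2v_3-\tfrac13(v_1+v_2+v_3).
\]
Then $F(v,v,v)=f(v)$, and $\cF_x(w)$ is the $\nu_0$-average of $F(w(x+y_1),w(x+y_2),w(x+y_3))$. Suppose that at time $\tau_c$ two lineages merge at $Z$ while the third is at $Z'$, with $Z'=Z$ if all three merge. Under the duality the nonlinear terms of $F$ then cancel, leaving $\frac13(w(x+Z)-w(x+Z'))$. The neutral evolution $\cF^t_x=e^{t\cG_0}\cF_x$ is therefore
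\begin{equation}\label{Ft}
\cF^t_x(w)=\int F\big(w(x+y_1),w(x+y_2),w(x+y_3)\big)\nu_t(d\by)+\int w(x+y)\,\dip_t(dy),
\end{equation}
where
\[
\dip_t=\tfrac13\EE\big[P_{t-\tau_c}(Z,\cdot)-P_{t-\tau_c}(Z',\cdot);\ \tau_c\le t\big].
\]

\begin{proposition}\label{triple}
There is $u_0>0$ such that the following hold for $u\le u_0$.
\begin{enumerate}[(1)]
\item For $0\le s\le t$, $\pi(s)\le\big(4\frac{1+t}{1+s}\big)^{Cu}\pi(t)$. For $t\ge1$,
\[
\log\pi(t)=-\tfrac\theta\alpha u\log t+O(u+u^2\log t).
\]
\item For $t\ge1$, $\|\nu_t-\pi(t)Q_t(0,\cdot)^{\otimes3}\|+\|\dip_t\|\le C\pi(t)(u+t^{-c})$.
\item For $t\ge0$,
\[
\nu_t(\jb\by^{1/2})+|\dip_t|(\jb y^{1/2})\le C\pi(t)(1+t)^{\frac1{2\alpha}},\qquad
\int_0^t\nu_s(V^{1/8})\,ds\le C\pi(t)(1+t)^{7/8}.
\]
\end{enumerate}
\end{proposition}

In particular $\pi(1)\ge c$ and $\|\dip_t\|\le C\pi(t)$ for all $t$. Moreover, uniformly in $x$ and $w$,
\begin{equation}\label{local}
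\cF^t_x(w)=\pi(t)\big[f(Q_tw(x))+O(u+t^{-c})\big],\qquad t\ge1 .
\end{equation}

\subsection{Remarks on the choice of scaling}

Two lineages at distance $R$ merge at a rate of order $uR^{-\alpha}$, and they stay at that distance for a time of order $R^\alpha$. Each doubling of their separation thus carries a risk of order $u$, whatever the dimension. There are about $\log n$ doublings between the radius of a typical event and the scale of observation, which explains the term $u_n\log n$ in \eqref{Sn}. On the other hand, when $u$ is small the last few doublings carry almost no risk. Surviving lineages are then nearly independent, as \eqref{local} expresses. This is why drift changes the coefficient of $f$ but not its shape.

\subsection{Proof of Proposition~\ref{triple}}

Fix $\kappa$ with $1<\kappa<\min\{2,d/\alpha\}$, and put $\gamma=1-1/\kappa<\frac12$. We compare with three independent walks, whose semigroup is $\bP_t=P_t^{\otimes3}$. A ball containing $N$ lineages moves a given one alone at rate $(1-u)^{N-1}$, and hits at least one at rate $u^{-1}(1-(1-u)^N)$. For independent walks these rates are $1$ and $N$. Thus
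\begin{equation}\label{duhamel}
\nu_t(\phi)=\nu_{t'}(\bP_{t-t'}\phi)+\int_{t'}^t\nu_s(\cD\bP_{t-s}\phi)\,ds,\qquad t'\le t,
\end{equation}
where
\[
\cD\phi=\int_{N_B\ge2}\Big\{\Big[N_B-\frac{1-(1-u)^{N_B}}u\Big]\phi-\big[1-(1-u)^{N_B-1}\big]\sum_{i:y_i\in B}\phi^{i,B}\Big\}\Lambda(dB)
\]
and $\phi^{i,B}$ is the average of $\phi$ when $y_i$ is resampled uniformly in $B$. The merger rate is $-\cD1$, and $(1-u)uV\le-\cD1\le uV$. Also $|\cD\phi|\le\bar\cD|\phi|$, where
\[
\bar\cD\phi=3u\int_{N_B\ge2}\Big(\phi+\sum_{i:y_i\in B}\phi^{i,B}\Big)\Lambda(dB).
\]

Resampling a coordinate in a ball of radius $r$ increases $V^{\kappa-1}$ by at most $Cr^{-\alpha(\kappa-1)}$ on average. It increases $\jb\by^\gamma$ by at most $Cr^\gamma$. So Lemma~\ref{walk}(a) gives
\begin{equation}\label{Dbounds}
\bar\cD1\le CuV,\qquad \bar\cD V^{\kappa-1}\le CuV^\kappa,\qquad \bar\cD\jb\by^\gamma\le CuV\jb\by^\gamma .
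\end{equation}
The difference of two independent walks is $\xi$ run at twice the speed. So Lemma~\ref{walk}(b) gives $\bP_tV^a\le C\min\{V^a,t^{-a}\}$ for $a\in\{1,\kappa\}$. Integrating in time,
\begin{equation}\label{green}
\int_0^\infty\bP_sV^\kappa\,ds\le CV^{\kappa-1},\qquad \int_0^t\bP_sV\,ds\le C(tV)^{\kappa-1}.
\end{equation}

\emph{Step 1: surviving lineages are rarely close.} Put $t_j=2^j-1$, $\Delta_j=[t_j,t_{j+1}]$, $\pi_j=\pi(t_j)$ and $I_j=\int_{\Delta_j}\nu_s(V^\kappa)ds$. Apply \eqref{duhamel} with $t'=t_{j-1}$, integrate over $t\in\Delta_j$, and use \eqref{Dbounds} and \eqref{green}. For some $C_0$ we obtain $I_0\le C_0$ and
\[
I_j\le C_02^{j(1-\kappa)}\pi_{j-1}+C_0u(I_{j-1}+I_j),\qquad j\ge1 .
\]
By H\"older's inequality, $\pi_j-\pi_{j+1}\le u(2^j\pi_j)^\gamma I_j^{1/\kappa}$. We claim that, for small $u$ and all $j$,
\begin{equation}\label{Ij}
I_j\le8C_02^{j(1-\kappa)}\pi_j,\qquad \pi_{j+1}\ge\big(1-(8C_0)^{1/\kappa}u\big)\pi_j\ge\tfrac12\pi_j .
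\end{equation}
The first inequality implies the second, and it holds for $j=0$. If both hold for $j-1$, then
\[
(1-C_0u)I_j\le2C_0(1+16C_0u)2^{j(1-\kappa)}\pi_j .
\]
This closes the induction when $16C_0u\le1$. The first assertion of (1) follows. After decreasing $u_0$, it gives
\begin{equation}\label{sum}
\sum_{j:t_j\le t}\pi_j2^{ja}\le C\pi(t)(1+t)^a,\qquad \gamma/\alpha\le a\le1 .
\end{equation}
By H\"older's inequality and \eqref{Ij}, $\int_{\Delta_j}\nu_s(V^{1/8})ds\le C\pi_j2^{7j/8}$. Summing proves the second bound in (3).

\emph{Step 2: displacements.} Let $M_t$ be one plus the largest distance from the origin reached by a lineage during $[0,t\wedge\tau_c]$. Each lineage, viewed alone, is a copy of $\xi$. Its initial position has finite mean because $\alpha>1$. We add up the displacements over the intervals $\Delta_j$ with $t_j<\tau_c$. By the Markov property, Lemma~\ref{walk}(b) and \eqref{sum},
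\begin{equation}\label{moment}
\EE M_t^a\le C+C\sum_{j:t_j\le t}\pi_j2^{ja/\alpha}\le C\pi(t)(1+t)^{a/\alpha},\qquad a\in\{\tfrac12,1\}.
\end{equation}
Suppose that $\jb z,\jb{z'}\le M$, and put $R=(1+s)^{1/\alpha}$. The Cauchy--Schwarz inequality and Lemma~\ref{walk}(b),(c) give
\[
\int\jb y^{1/2}|P_s(z,\cdot)-P_s(z',\cdot)|(dy)\le C\min\{1,M/R\}^{1/2}(M+R)^{1/2}\le CM^{1/2}.
\]
With \eqref{moment}, this proves the first bound in (3).

\emph{Step 3: the law of the survivors.} Fix $t\ge1$ and let $g_s(\by)=t^{-\gamma/\alpha}(\jb\by^\gamma+s^{\gamma/\alpha})$. By H\"older's inequality, \eqref{Ij} and \eqref{moment},
\[
\int_{\Delta_j}\nu_s(Vg_s)ds\le Ct^{-\gamma/\alpha}I_j^{1/\kappa}\big(2^j\pi_j2^{j/\alpha}\big)^\gamma\le C\pi_j(2^j/t)^{\gamma/\alpha}.
\]
Hence \eqref{Dbounds} and \eqref{sum} give
\begin{equation}\label{key3}
\int_0^t\nu_s(\bar\cD g_s)\,ds\le Cu\pi(t).
\end{equation}
For $s\le t$ we have $\|\bP_{t-s}(\by,\cdot)-\bP_t(0,\cdot)\|\le Cg_s(\by)$. This is trivial for $s>t/2$. For $s\le t/2$ it follows from Lemma~\ref{walk}(b),(c) and the identity $P_t(0,\cdot)=\EE P_{t-s}(\xi_s,\cdot)$. Now apply \eqref{duhamel}, with $t'=0$, to $\phi-\bP_t\phi(0)$, where $|\phi|\le1$. We find
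\begin{equation}\label{TV}
\|\nu_t-\pi(t)\bP_t(0,\cdot)\|\le Ct^{-\gamma/\alpha}+Cu\pi(t)\le C\pi(t)(u+t^{-c}),
\end{equation}
since $\pi(t)\ge ct^{-\gamma/(2\alpha)}$ for small $u_0$. Lemma~\ref{walk}(c) lets us replace $P_t$ by $Q_t$.

Suppose that a merger occurs at time $s$ from the configuration $\by$. Let $\by'$ be $\by$ with one merging coordinate moved to $Z$. Comparing both measures with $P_t(0,\cdot)$ gives $\|P_{t-s}(Z,\cdot)-P_{t-s}(Z',\cdot)\|\le Cg_s(\by')$. Mergers in $B$ occur at rate at most $3u\mathbf 1_{\{N_B\ge2\}}\Lambda(dB)$. So \eqref{key3} also gives $\|\dip_t\|\le Cu\pi(t)$, and (2) is proved.

\emph{Step 4: the exponent.} For $j\ge2$ let $\phi_j=\int_{\Delta_j}\bP_{s-t_{j-1}}V\,ds$. This function is bounded by $C$. By \eqref{duhamel}, \eqref{Dbounds}, \eqref{green} and \eqref{Ij},
\[
\int_{\Delta_j}\nu_s(V)ds=\nu_{t_{j-1}}(\phi_j)+O\big(u2^{j(\kappa-1)}(I_{j-1}+I_j)\big)=\nu_{t_{j-1}}(\phi_j)+O(u\pi_j).
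\]
By \eqref{TV} and Lemma~\ref{walk}(d),
\[
\nu_{t_{j-1}}(\phi_j)=\pi_{j-1}\Big[\int_{\Delta_j}\bP_sV(0)\,ds+O(u+2^{-cj})\Big]=\pi_j\Big[\frac\theta\alpha\log2+O(u+2^{-cj})\Big].
\]
The merger rate is $uV(1+O(u))$. Therefore $\log(\pi_{j+1}/\pi_j)=-\frac\theta\alpha u\log2+O(u^2+u2^{-cj})$. We sum over $j$, using \eqref{Ij} for the first two intervals and the last incomplete one. This completes (1). \qed

\section{Majority voting on many lineages}\label{many}

We now restore selection. Let $u\le u_0$, with $u_0$ decreased so that
\begin{equation}\label{potter}
\pi(s)\le C(t/s)^{1/8}\pi(t),\qquad 0<s\le t .
\end{equation}
Fix $L\ge1$ and a time $T\ge1$ such that
\begin{equation}\label{T}
bT\pi(T)\le L .
\end{equation}
Constants $C$ in this section may depend on $L$. The mean number $bT$ of selective events on a lineage may be arbitrarily large.

\subsection{A bound on the selection term}

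For $l\ge0$ and $t>0$ define
\[
\Theta_l(t)=\sup\big|\EE[\cF_{x_0}(w_t)H_\bx(w_t)]\big| .
\]
The supremum is over all initial conditions, all $x_0$, and all lists $\bx$ of at most $l$ points such that $x_0,x_1,\dots$ are pairwise at least $t^{1/\alpha}$ apart. By the Markov property, $\Theta_l$ is non-increasing. Let
\[
R_l=\max\Big\{1,\sup_{0<t\le T}\Theta_l(t)/\pi(t)\Big\}.
\]
Trivially $R_l\le1/\pi(T)$. The next result says that the cancellation in \eqref{local} persists under selection.

\begin{proposition}\label{resum}
$R_l$ is bounded by a constant depending only on $d,\alpha,L$ and $l$.
\end{proposition}

We first drop the separation condition. Let $W$ be the sum of $K(x_i-x_j)^{1/8}$ over all pairs in a list. Suppose that $\bx$ has at most $l$ points, $1\le t\le T$ and $0<s\le t$. Then
\begin{equation}\label{close}
\big|\EE[\cF_{x_0}H_\bx(w_s)]\big|\le CR_l\,\pi(t)\,t^{1/8}\big(s^{-1/8}+W(x_0,\bx)\big).
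\end{equation}
Indeed, let $D$ be the smallest distance between the points. If $D\ge1$, the left side is at most $\Theta_l(s\wedge D^\alpha)\le R_l\pi(s\wedge D^\alpha)$, and we apply \eqref{potter}. If $D<1$, the right side is at least $1$ for large $C$, because $W\ge c$ and $\pi(t)t^{1/8}\ge c$. Since $V\le CW$, combining \eqref{close} with \eqref{G1} gives, for lists $\by$ of at most $l+1$ points,
\begin{equation}\label{selbound}
\big|\EE[\cG_1H_\by(w_s)]\big|\le C(l+1)R_l\,b\,\pi(t)\,t^{1/8}\big(s^{-1/8}+W(\by)\big).
\end{equation}

\begin{lemma}\label{product}
Let $\mathsf k(z)=z+z^{1/(2\alpha)}$. For $1\le t\le T$ and any points $x_0,\dots,x_l$,
\begin{multline*}
\Big|\EE[\cF_{x_0}H_\bx(w_t)]-\cF^t_{x_0}(w_0)\prod_{j=1}^lP_tw_0(x_j)\Big|\\
\le C\pi(t)\Big[\sum_{0\le i<j\le l}\mathsf k\big(tK(x_i-x_j)\big)+(l+1)^3R_{l+2}\,bt\pi(t)\Big],
\end{multline*}
where $C$ does not depend on $l$.
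\end{lemma}

\begin{proof}
Let $G_s(w)=\cF^s_{x_0}(w)\prod_jP_sw(x_j)$. By Dynkin's formula, the difference to be estimated is
\[
\int_0^t\EE\big[(\cG_0G_s-\partial_sG_s)(w_{t-s})\big]ds+\int_0^t\EE\big[\cG_1G_s(w_{t-s})\big]ds .
\]
By \eqref{Ft}, $G_s$ is a signed mixture of monomials in at most $l+3$ points, of total variation at most $C\pi(s)$. Call the points $x_0+y_i$ coming from $\cF^s_{x_0}$ \emph{new}, and the others \emph{old}. In the mixture the old points have laws $P_s(x_j,\cdot)$, independently of each other and of the new points.

The derivative $\partial_sG_s$ is obtained by applying $\cG_0$ to one factor at a time. Applying \eqref{G0} repeatedly, we bound the first integrand by the mixture of $\sum K$ over pairs of points from different factors. By Lemma~\ref{walk}(b), two old points contribute at most $C\pi(s)K(x_i-x_j)$. For a new point $x_0+y$ and the $j$th old point, averaging over the latter gives at most
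\[
C\min\{K(x_0+y-x_j),(1+s)^{-1}\}\le CK(x_0-x_j)+\frac C{1+s}\,\frac{\jb y^{1/2}}{\jb{x_0-x_j}^{1/2}} .
\]
To see the inequality, consider separately $\jb y<\frac12\jb{x_0-x_j}$ and its complement. We integrate over $y$ using Proposition~\ref{triple}(3), and over $s$ using \eqref{potter} and $\frac18<\frac1{2\alpha}$. This gives the terms involving $\mathsf k$.

For the second integral we use \eqref{selbound} with $l+2$ in place of $l$. By Lemma~\ref{walk}(b), each pair containing an old point contributes at most $Cs^{-1/8}$ to the average of $W$. The integral is thus bounded by
\[
C(l+1)R_{l+2}\,b\pi(t)t^{1/8}\int_0^t\Big[\pi(s)(t-s)^{-1/8}+\nu_s(V^{1/8})+(l+1)^2\pi(s)s^{-1/8}\Big]ds .
\]
By \eqref{potter} and Proposition~\ref{triple}(3), the last integral is at most $C(l+1)^2\pi(t)t^{7/8}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{resum}]
For points at least $t^{1/\alpha}$ apart we have $tK(x_i-x_j)\le C$. Also $|\cF^t_{x_0}|\le C\pi(t)$. So Lemma~\ref{product} gives
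\[
\Theta_l(t)\le C(l+1)^3\pi(t)\big[1+R_{l+2}\,bt\pi(t)\big],\qquad 0<t\le T,
\]
the case $t<1$ being trivial. As $\Theta_l$ is non-increasing, we may apply this at the earlier time $\zeta t$, where $\zeta=R_{l+2}^{-2}$. By \eqref{potter} and \eqref{T},
\[
b\zeta t\,\pi(\zeta t)\le C\zeta^{7/8}\le C/R_{l+2},\qquad \pi(\zeta t)\le CR_{l+2}^{1/4}\pi(t).
\]
Hence $R_l\le C(l+1)^3R_{l+2}^{1/4}$. We iterate this inequality. The remainder vanishes because $\sup_lR_l\le1/\pi(T)<\infty$, and so
\[
\log R_l\le\sum_{i\ge0}4^{-i}\log\big(C(l+2i+1)^3\big).\qedhere
\]
\end{proof}

The mean satisfies $\EE w_t=P_tw_0+b\int_0^tP_{t-s}\EE[\cF_\cdot(w_s)]\,ds$. The case $l=0$ and \eqref{potter} therefore give
\begin{equation}\label{mean}
|\EE w_t(x)-P_tw_0(x)|\le C\,bT\pi(T)\,(t/T)^{7/8},\qquad t\le T .
\end{equation}
By the Markov property and Lemma~\ref{walk}(c), it follows that
\begin{equation}\label{pointwise}
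|\EE w_{t+h}(x)-\EE Q_hw_t(x)|\le C\big((h/T)^{7/8}+h^{-c}\big),\qquad t\ge0,\ 1\le h\le T .
\end{equation}

\subsection{Comparison with the fractional Allen--Cahn equation}

\begin{proposition}\label{onestep}
Let $m\ge2$ be even. Suppose that $1\le h\le T/2$ and $\omega:=u\log(T/h)\le1$. Put $\bar b=b\pi(T)$ and $v_t=Q_hw_t$, and let $\bar v$ solve
\[
\partial_t\bar v=\cA\bar v+\bar bf(\bar v),\qquad \bar v_0=v_0 .
\]
Then, for every initial condition,
\[
\sup_{t\le T,\ x\in\RR^d}\|v_t(x)-\bar v_t(x)\|_{L^m}\le C\big(\sqrt\omega+\delta_h^{1/m}\big),\qquad \delta_h=(h/T)^c+h^{-c}.
\]
Here $C$ may depend on $m$ and $L$, while $c$ depends only on $d$ and $\alpha$.
\end{proposition}

\begin{proof}
Fix $t$ and $x$. For $s\le t$, let $\phi_s$ be the density of $Q_{t-s+h}(x,\cdot)$, and write $(w,\phi)=\int w\phi$. Set
\[
y_s=Q_{t-s}\bar v_s(x),\qquad Y_s=(w_s,\phi_s)-y_s,\qquad Y^*=\sup_{s\le t}\|Y_s\|_{L^m}.
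\]
Then $Y_0=0$, $Y_t=v_t(x)-\bar v_t(x)$ and $|Y_s|\le1$.

The drift of $Y$ is $b(\cF_\cdot(w_s),\phi_s)-\bar bQ_{t-s}f(\bar v_s)(x)$, plus an error from replacing the generator of $\xi$ by $\cA$. By \eqref{split} this error is at most $C\|D^2\phi_s\|_{L^1}\le C(t-s+h)^{-2/\alpha}$. Its integral is at most $Ch^{1-2/\alpha}$. An event in $B$ changes $Y$ by at most $u\int_B\phi_s\le u$. So squared jumps accumulate at rate at most $u\iint\phi_s(y)\phi_s(y')K(y-y')\,dy\,dy'$. By scaling and Lemma~\ref{walk}(a),
\begin{equation}\label{energy}
\iint\phi_s(y)\phi_s(y')K(y-y')\,dy\,dy'\le\frac C{t-s+h}.
\end{equation}
Taylor's formula now gives, for $t'\le t$,
\begin{equation}\label{ito}
\EE Y_{t'}^m\le m\int_0^{t'}\EE\Big[Y_s^{m-1}\big(b(\cF_\cdot(w_s),\phi_s)-\bar bQ_{t-s}f(\bar v_s)(x)\big)\Big]ds+C\omega(Y^*+u)^{m-2}+C\delta_h .
\end{equation}

Let $U_s=b\,\EE[Y_s^{m-1}(\cF_\cdot(w_s),\phi_s)]$. We expand $Y_s^{m-1}$ by the binomial theorem. The random variable in $U_s$ becomes a combination, with bounded coefficients, of averages of $\cF_{x_0}H_\bx(w_s)$ over at most $m$ independent points of density $\phi_s$. Note also that $u\le C\omega$, and that $b\pi(h)=\bar b(1+O(\omega))$ by Proposition~\ref{triple}(1).

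For $s\le h$ we use \eqref{close} with $h$ in place of $t$. By \eqref{energy} and Jensen's inequality, the average of $W$ is at most $Ch^{-1/8}$. With Proposition~\ref{resum}, this gives
\[
\int_0^{h\wedge t}|U_s|\,ds\le Cbh\pi(h)\le Ch/T.
\]

For $s>h$ we condition on $w_{s-h}$ and apply Lemma~\ref{product} over time $h$. Using Proposition~\ref{resum}, \eqref{energy} and Jensen's inequality, we obtain
\[
U_s=b\,\EE\Big[\big((P_hw_{s-h},\phi_s)-y_s\big)^{m-1}(\cF^h_\cdot(w_{s-h}),\phi_s)\Big]
+O\Big(\bar b\Big(\frac h{t-s+h}\Big)^{\frac1{2\alpha}}+\bar b\,\frac hT\Big).
\]
The time integral of the error is $O(\delta_h)$. We have $Q_h\phi_s=\phi_{s-h}$ and $|y_s-y_{s-h}|\le\bar bh$. So Lemma~\ref{walk}(c) gives $(P_hw_{s-h},\phi_s)-y_s=Y_{s-h}+O(\delta_h)$. By \eqref{local},
\[
b(\cF^h_\cdot(w_{s-h}),\phi_s)=\bar b\big[Q_{t-(s-h)}f(v_{s-h})(x)+O(\omega+\delta_h)\big].
\]

Insert these estimates in \eqref{ito} and shift the time variable by $h$. The mismatch in the range of integration costs $O(\bar bh)$. Writing $\mathcal E(s)=\sup_y\|v_s(y)-\bar v_s(y)\|_{L^m}$, the inequalities of H\"older and Minkowski give
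\[
(Y^*)^m\le C(Y^*)^{m-1}\Big(\bar b\int_0^t\mathcal E(s)ds+\omega\Big)+C\omega(Y^*+u)^{m-2}+C\delta_h .
\]
Apply Young's inequality and take the supremum over $x$. We find
\[
\mathcal E(t)\le C\Big(\bar b\int_0^t\mathcal E(s)\,ds+\sqrt\omega+\delta_h^{1/m}\Big).
\]
Since $\bar bT\le L$, Gr\"onwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{Sn} and of Theorem~\ref{main}(1),(2)]
Equation \eqref{Sn} is Proposition~\ref{triple}(1) at time $n^\alpha$. Now let $(S_n)$ be bounded, fix $T^*\ge1$ and take $T=T^*n^\alpha$. Then $bT\pi(T)\le T^*S_n$, so \eqref{T} holds with a fixed $L$. By \eqref{split} and uniform continuity of $p$, we have $P_{n^\alpha t}w_0(nx)\to Q_tp(x)$ uniformly in $x$ and $t\le T^*$. Together with \eqref{mean}, this proves the assertion for $S_n\to0$.

Fix a small $\zeta>0$ and let $h=\zeta n^\alpha$. By \eqref{mean} and \eqref{pointwise}, up to an error $O(\zeta^{7/8})+o(1)$, the function $\bar w^n_t$ equals $Q_tp$ if $t\le\zeta$, and $Q_\zeta\bar w^n_{t-\zeta}$ if $t\ge\zeta$. The former has the modulus of continuity of $p$. The latter has Lipschitz constant at most $C\zeta^{-1/\alpha}$. Letting $n\to\infty$, then $\delta\to0$, and then $\zeta\to0$ proves \eqref{nointerface}.

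In case (2) we have $\omega\to0$, and $n^\alpha\bar b\to S$ by Proposition~\ref{triple}(1). Apply Proposition~\ref{onestep} with $m=2$, and \eqref{pointwise}. For $\zeta\le t\le T^*$, the function $\bar w^n_t$ is within $O(\zeta^c)+o(1)$ of the solution of $\partial_tv=\cA v+Sf(v)$ at time $t-\zeta$, started from $Q_\zeta p$. Times $t\le\zeta$ were treated above. Now let $\zeta\to0$.
\end{proof}

\section{The hybrid zone}\label{zone}

We use two standard facts about solutions of $\partial_tv=\cA v+\bar bf(v)$ with values in $[-1,2]$. They obey the comparison principle, and any two of them satisfy
\begin{equation}\label{lip}
|v_t-v'_t|\le e^{C\bar bt}Q_t|v_0-v_0'| .
\end{equation}

\subsection{Generation of the interface}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Fix $L\ge1$ and $\zeta\in(0,\frac12)$. The function $t\pi(t)$ is continuous and unbounded, so we can choose $T$ with $bT\pi(T)=L$. Then $T\to\infty$ because $b\to0$. Also $T/n^\alpha\to0$, by \eqref{potter} and $S_n\to\infty$. Take $h=\zeta T$, and let $\varphi_t$ be the flow of $\dot y=f(y)$.

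Comparing $\bar v$ with a spatially constant solution in \eqref{lip} shows that $\bar v_T(nx)\to\varphi_L(p(x))$ uniformly. Proposition~\ref{onestep} and \eqref{pointwise} then give
\[
\limsup_{n\to\infty}\ \sup_x|\EE w_{T+h}(nx)-\varphi_L(p(x))|\le C_L\zeta^c .
\]
As $L\to\infty$, $\varphi_L(y)\to\mathbf 1_{\{y>1/2\}}$ uniformly for $y\in[0,1]$ with $|y-\frac12|\ge a$. A diagonal argument gives the times $t_n$.
\end{proof}

\subsection{Propagation of the interface}

Assume the hypotheses of Theorem~\ref{main}(4). Since $u_n\log(1/\eps_n)\to0$, Proposition~\ref{triple}(1) shows that $bt\pi(t)\to a$ when $t=a(n\eps_n)^\alpha$, for each fixed $a>0$. We can therefore choose $\eps\sim\eps_n$ such that $T=(n\eps)^\alpha$ satisfies $bT\pi(T)=1$. With space measured in units of $n$ and time in units of $T$, the equation of Proposition~\ref{onestep} becomes
\begin{equation}\label{AC}
\partial_tv=\eps^\alpha\cA v+f(v).
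\end{equation}
Let $\Phi$ be its time one map. We call functions $v_j:\RR^d\to[0,1]$, $0\le j\le\eps^{-3}$, an \emph{approximate orbit} if
\[
|v_{j+1}-\Phi v_j|\le\eps^{1+\eta/6}\quad\text{on }B_{1/\eps}(0),\ \text{ for all }j .
\]

\begin{proposition}\label{orbit}
If $c_\eta$ is small enough, we can choose $h$ with $h\to\infty$ and $h/T\to0$ so that the following holds. Put $\hat v_j(x)=Q_hw_{jT}(nx)$, $v_0=\hat v_0$ and $v_{j+1}=\Phi\hat v_j$. Then $\sup_{j,x}\EE|\hat v_j(x)-v_j(x)|\to0$, and $(v_j)$ is an approximate orbit with probability tending to one.
\end{proposition}

\begin{proof}
Choose an even $m$ with $m\eta/6>2d+3$. Let $N=2m/c$, with $c$ as in Proposition~\ref{onestep}, and set $h=\eps^NT$ and $c_\eta=1/(2N+2)$. By \eqref{range}, $h\ge\eps^{-N}$ for large $n$, and $\omega\le C\eps^{2+\eta}|\log\eps|$. Proposition~\ref{onestep} and the Markov property give
\[
\sup_{j,x}\|\hat v_j(x)-v_j(x)\|_{L^m}\le C\eps^{1+\eta/3}.
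\]
By \eqref{lip}, $|v_{j+1}-\Phi v_j|\le CX_j$, where $X_j=Q_{\eps^\alpha}|\hat v_j-v_j|$. By Minkowski's inequality, $X_j(x)$ satisfies the same $L^m$ bound. The density of $Q_1(0,\cdot)$ is comparable to $\jb y^{-d-\alpha}$, so $X_j(x)\le CX_j(x')$ whenever $|x-x'|\le\eps$. It therefore suffices to control $O(\eps^{-2d-3})$ pairs $(j,x)$. By Markov's inequality, each fails with probability $O(\eps^{m\eta/6})$.
\end{proof}

It remains to show that approximate orbits follow mean curvature flow. For exact orbits this is the limit studied in \cite{IS}. We need stability under errors of size $o(\eps)$, so we give a full proof. It combines a corrected one-dimensional profile, as in \cite{IS}, with the subsolutions of Fife and McLeod \cite{FM}. The reduction to smooth barriers follows the approach of Barles and Souganidis \cite{BS}.

Let $(D_\tau)_{\tau_0\le\tau\le\tau_1}$ be a smooth family of compact regions with smooth boundary. Let $\rho(x,\tau)$ be the signed distance to $\partial D_\tau$, positive inside. The family is a \emph{strong barrier} if $\partial_\tau\rho<\Delta\rho$ on $\partial D_\tau$ for all $\tau$. By \cite[Section~7]{HW}, a closed set is a weak set flow if and only if every strong barrier that is disjoint from it at time $\tau_0$ remains so. We defer the proof of the next lemma to Section~\ref{subproof}.

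\begin{lemma}\label{sub}
Given a strong barrier and $e_0\in(0,\frac12)$, there are $c,c'>0$ and, for small $\eps$, functions $\underline v(t,x)\in[-1,1]$ with the following properties. They are defined for $t\ge0$ with $\tau:=\tau_0+\mu\eps^2t\le\tau_1$.
\begin{enumerate}[(1)]
\item $\Phi(\underline v(j,\cdot))\ge\underline v(j+1,\cdot)+c\eps$, and $\underline v(0,\cdot)\le1-e_0$.
\item For each fixed $a>0$, as $\eps\to0$, we have $\underline v<0$ wherever $\rho(x,\tau)\le-a$, and $\underline v\ge1-e_0e^{-c't}-o(1)$ uniformly where $\rho(x,\tau)\ge a$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{flow}
Consider any sequence of approximate orbits with $\eps\to0$ and $v_0\to p$ uniformly. Then $v_j(x)\to1$, locally uniformly in $(x,\mu\eps^2j)$ on the part of $\{\tau>0\}$ outside $\cM(\{p\le\frac12\})$.
\end{proposition}

\begin{proof}
Take a strong barrier and let $j_0=\lceil\tau_0/(\mu\eps^2)\rceil$. Suppose that, for some $e_0\in(0,\frac12)$ and all small $\eps$, we have $v_{j_0}\ge1-e_0$ on a fixed neighbourhood of $D_{\tau_0}$. We claim that
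\begin{equation}\label{compare}
v_{j_0+j}\ge\underline v(j,\cdot)\qquad\text{whenever }\tau_0+\mu\eps^2j\le\tau_1 .
\end{equation}
For $j=0$ this follows from Lemma~\ref{sub} and $v_{j_0}\ge0$. If it holds for $j$, then on $B_{1/\eps}(0)$,
\[
v_{j_0+j+1}\ge\Phi(\underline v(j,\cdot))-\eps^{1+\eta/6}\ge\underline v(j+1,\cdot).
\]
Outside that ball $\underline v<0$. This proves \eqref{compare}.

Let $\Omega$ be the set of points of $\RR^d\times[0,\infty)$ that have a relative neighbourhood $U$ with
\[
\liminf_{\eps\to0}\ \inf\{v_j(x):(x,\mu\eps^2j)\in U\}>\tfrac12 .
\]
This set is relatively open. Balls of radius $(r^2-2d(\tau-\tau_0))^{1/2}$ form strong barriers. Applying \eqref{compare} to them shows that $\Omega$ contains $\{p>\frac12\}\times\{0\}$. It also shows that $v_j\to1$ locally uniformly on $\Omega\cap\{\tau>0\}$.

Now suppose that a strong barrier satisfies $D_{\tau_0}\times\{\tau_0\}\subset\Omega$. We may enlarge it slightly and prolong it slightly in time, keeping this inclusion and the strict inequality. By compactness the hypothesis of \eqref{compare} holds for the enlarged barrier. Lemma~\ref{sub}(2) then shows that the original barrier lies in $\Omega$ at all times. So the complement of $\Omega$ is a weak set flow starting inside $\{p\le\frac12\}$. It is therefore contained in $\cM(\{p\le\frac12\})$.
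\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
In Proposition~\ref{orbit}, $v_0=Q_{hn^{-\alpha}}p$ is deterministic and converges uniformly to $p$. Proposition~\ref{flow} holds for every sequence of approximate orbits, so it holds uniformly over all approximate orbits started from $v_0$. Hence $\EE\hat v_j\to1$, locally uniformly on the set in Proposition~\ref{flow}.

Write an unscaled time as $t=jT+s+h$ with $0\le s\le T$. We use \eqref{pointwise}, Proposition~\ref{onestep}, and \eqref{lip} with $v'\equiv1$. They give
\[
\EE[1-w_t(nx)]\le CQ_{sn^{-\alpha}}\big(1-\EE\hat v_j\big)(x)+o(1).
\]
Since $sn^{-\alpha}\to0$ and $\eps\sim\eps_n$, the first limit follows. The second follows because $1-w$ has the same dynamics as $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{critical}]
By passing to subsequences, we may treat $u_n\le u_0$ and $u_n>u_0$ separately.

Suppose first that $u_n\le u_0$. Let $C$ be the constant in \eqref{Sn}. We may assume $u_0$ so small that $\theta u-Cu^2$ is increasing and at least $\theta u/2$ on $[0,u_0]$. Since $u_n^*\to0$, \eqref{Sn} gives $S_n\to0$ and $S_n\to\infty$, respectively, in the two cases of (1). Theorem~\ref{main} then applies.

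In (2), if either $S_n\ge1$ or $u_n\le u_n^*$, then $u_n\le C\log\log n/\log n$. The error in \eqref{Sn} is then $o(1)$. So $S_n\to\infty$ if and only if $(u_n^*-u_n)\log n\to+\infty$, and in that case $S_n\sim\beta_nn^{-\theta u_n}$. Moreover $\eps_n\ge(\log n)^{-\chi/\alpha}$, so \eqref{range} holds for small $\eta$. In the opposite case $S_n$ is bounded along a subsequence, and Theorem~\ref{main}(1) applies.

Now suppose that $u_n>u_0$, and take $h=n^{\alpha/2}$. Since $|\cG_1\cF^s_x|\le Cb$, Dynkin's formula and Lemma~\ref{large} give $|\EE\cF_x(w_t)|\le C(h^{-c}+bh)$ for $t\ge h$. Hence, for $t\le T^*n^\alpha$ and every initial condition,
\[
|\EE w_t-P_tw_0|\le bh+CT^*\beta_n(h^{-c}+bh).
\]
This tends to zero because $\beta_n=n^{o(1)}$. The convergence to $Q_tp$ and \eqref{nointerface} follow as in the proof of Theorem~\ref{main}(1).
\end{proof}

\subsection{Proof of Lemma~\ref{sub}}\label{subproof}

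Let $\cL=\cA_1+f'(q)$. We only need an approximate corrector.

\begin{lemma}\label{corrector}
For every $\delta>0$ there is $\psi\in C_c^\infty(\RR)$ with $\|\cL\psi+\mathsf a-\mu q'\|_\infty\le\delta$.
\end{lemma}

\begin{proof}
The function $\mu q'-\mathsf a$ belongs to $C_0(\RR)$, and by \eqref{mobility} it is orthogonal to $q'$. By the Hahn--Banach theorem, it suffices to show that every finite signed measure $\mathfrak m$ annihilating $\cL C_c^\infty$ is a multiple of $q'(z)\,dz$.

Let $G>0$ be the kernel of $(2-\cA_1)^{-1}$, and put $g=2+f'(q)\ge1$. Since $C_c^\infty$ is a core for $\cA_1$, we have $\mathfrak m=G*(g\mathfrak m)$. In particular $\mathfrak m$ has a density. Differentiating $q=G*(2q+f(q))$ shows that $q'$ solves the same equation. Hence so does $\mathfrak m_0=\mathfrak m-(\int\mathfrak m)q'$, which has integral zero.

If $\mathfrak m_0\ne0$, it takes both signs, and so $|\mathfrak m_0|<G*(g|\mathfrak m_0|)$ almost everywhere. But by symmetry of $G$, the two sides have the same integral against $gq'$. This contradiction shows that $\mathfrak m_0=0$.
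\end{proof}

From now on constants may depend on the barrier. Choose $r_0,c_1>0$ so that $\rho$ is smooth and $\Delta\rho-\partial_\tau\rho\ge c_1$ where $|\rho|\le3r_0$. Compose $\rho$ with a smooth, non-decreasing, $1$-Lipschitz function that is the identity on $[-2r_0,2r_0]$ and locally constant outside $[-3r_0,3r_0]$. We call the result $\rho$ again. It has bounded derivatives of all orders.

\begin{lemma}\label{consistency}
Fix $\psi\in C_c^\infty(\RR)$ and let $z=\rho(x,\tau)/\eps-\ell$. Uniformly in $x$, $\tau$ and bounded $\ell$,
\begin{align*}
\eps^\alpha\cA[q(z)]&=-f(q(z))+\eps\,\mathsf a(z)\Delta\rho+o(\eps),\\
\eps^\alpha\cA[\psi(z)\Delta\rho]&=(\cA_1\psi)(z)\Delta\rho+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Put $\bn=\nabla\rho(x)$ and write $\rho(x+\eps y)/\eps-\ell=z+\bn\cdot y+\eps\mathcal R(y)$. Then $|\mathcal R(y)|\le C|y|^2$ and $\mathcal R(y)=\frac12y\cdot D^2\rho(x)y+O(\eps|y|^3)$. We have
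\begin{equation}\label{difference}
\eps^\alpha\cA[q(z)]-|\bn|^\alpha\cA_1q(z)=C_{d,\alpha}\int\frac{q(z+\bn\cdot y+\eps\mathcal R(y))-q(z+\bn\cdot y)}{|y|^{d+\alpha}}\,dy .
\end{equation}

Suppose first that $|\rho(x)|\le r_0$, so that $|\bn|=1$ and $D^2\rho\,\bn=0$. By rotational symmetry about $\bn$,
\begin{equation}\label{limitint}
\mathsf a(z)\Delta\rho=\frac{C_{d,\alpha}}2\int\frac{q'(z+\bn\cdot y)\,y\cdot D^2\rho\,y}{|y|^{d+\alpha}}\,dy .
\end{equation}
On a fixed ball $|y|\le R$, Taylor's formula shows that the integral in \eqref{difference} is $\eps$ times that in \eqref{limitint}, up to $O_R(\eps^2)$. On an annulus $r\le|y|\le2r$, the numerator in \eqref{difference} is bounded in modulus by
\[
q(z+\bn\cdot y+C\eps r^2)-q(z+\bn\cdot y-C\eps r^2).
\]
The integral of this along any line parallel to $\bn$ is $2C\eps r^2$. So the annulus contributes $O(\eps r^{1-\alpha})$ to \eqref{difference}, and likewise $O(r^{1-\alpha})$ to \eqref{limitint}. Since $\alpha>1$, we may sum over dyadic $r\ge R$ and then let $R\to\infty$. With \eqref{layer}, this proves the first formula.

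For the second formula, consider the function
\[
y\mapsto\psi(z+\bn\cdot y+\eps\mathcal R(y))\Delta\rho(x+\eps y)-\psi(z+\bn\cdot y)\Delta\rho(x).
\]
It is bounded and tends to zero in $C^2$ on bounded sets, uniformly in the parameters. Hence $\cA$ applied to it at $y=0$ tends to zero.

Suppose now that $|\rho(x)|>r_0$, so that $|z|\ge c/\eps$. By \eqref{layer}, $\cA_1q(z)=-f(q(z))=O(\eps^\alpha)$. For $|y|\le r_0/(2\eps)$ the numerator in \eqref{difference} is $O(\eps^{2+\alpha}|y|^2)$, which contributes $O(\eps^{2\alpha})$. The remaining $y$ contribute $O(\eps^\alpha)$. As $\mathsf a(z)=o(1)$, every term in the first formula is $o(\eps)$. Both terms in the second are $o(1)$, because $\psi$ has compact support.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sub}]
We first choose constants. The function $(y,E)\mapsto(f(y-E)-f(y))/E$ extends continuously to $[0,1]\times[0,e_0]$. It is positive for $y\in\{0,1\}$, because $e_0<\frac12$. Also $q'$ is bounded away from zero on compact sets. So there are $c',N_1>0$ such that
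\begin{equation}\label{FM}
f(q-E)-f(q)+N_1Eq'\ge2c'E\qquad\text{on }\RR,\ \text{for }0\le E\le e_0 .
\end{equation}
Since $f'(0)=f'(1)=-1$, we can choose $\vartheta>0$ so small that $\mu c_1q'-\vartheta f'(q)\ge\vartheta/2$ on $\RR$. Finally, by Lemma~\ref{corrector}, choose $\psi$ with
\[
\|\Delta\rho\|_\infty\|\cL\psi+\mathsf a-\mu q'\|_\infty\le\vartheta/4.
\]

Set $E(t)=e_0e^{-c't}$, $\ell(t)=N_1\int_0^tE$ and $z=\rho(x,\tau)/\eps-\ell(t)$. Note that $\ell$ is bounded. Define
\[
\underline v(t,x)=q(z)+\eps\psi(z)\Delta\rho(x,\tau)-\eps\vartheta-E(t).
\]
As $\psi$ has compact support, $-1\le\underline v\le1-E(t)$ for small $\eps$. Where $\rho\le-a$ we have $\psi(z)=0$ and $q(z)=O(\eps^\alpha)<\eps\vartheta$, so $\underline v<0$. Where $\rho\ge a$ we have $q(z)\to1$. This proves (2) and the bound on $\underline v(0,\cdot)$.

For the remaining inequality, we compute
\begin{align*}
\partial_t\underline v&=q'(z)\big(\mu\eps\,\partial_\tau\rho-N_1E\big)+c'E+O(\eps E+\eps^2),\\
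f(\underline v)&=f(q-E)+\eps f'(q)(\psi\Delta\rho-\vartheta)+O(\eps E+\eps^2).
\end{align*}
With Lemma~\ref{consistency}, these give
\begin{align*}
\eps^\alpha\cA\underline v+f(\underline v)-\partial_t\underline v
={}&\big[f(q-E)-f(q)+N_1Eq'-c'E\big]+O(\eps E)+o(\eps)\\
&+\eps\big[(\cL\psi+\mathsf a-\mu q')\Delta\rho+\mu q'(\Delta\rho-\partial_\tau\rho)-\vartheta f'(q)\big].
\end{align*}
By \eqref{FM} the first bracket is at least $c'E$, which absorbs the term $O(\eps E)$. The second bracket is at least $\vartheta/4$ where $|\rho|\le2r_0$. Elsewhere $q'=o(1)$, so it is at least $\vartheta/4-o(1)$. The whole expression is thus at least $\eps\vartheta/8$ for small $\eps$.

Since $f$ is Lipschitz on $[-1,2]$, it follows that $\underline v(j+t,\cdot)+c\eps t$ is a subsolution of \eqref{AC} for $t\in[0,1]$ when $c$ is small. The comparison principle gives (1).
\end{proof}

\appendix
\section{Appendix}

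We prove Lemma~\ref{walk}, including the value of $\theta$, and then give the estimate for large impacts that was used in Corollary~\ref{critical}.

\subsection{Proof of Lemma~\ref{walk}}\label{appwalk}

(a) A ball containing $0$ and $y$ has radius $r\ge\max\{1,|y|/2\}$. Its centre lies in a set of volume at most $Cr^d$. This volume is at least $cr^d$ when $r\ge|y|$. Integrating over $r$ gives the bounds.

(b), (c) The maximal inequality follows from \eqref{split}, Jensen's inequality and scaling of the stable process. The law of $\xi_t$ is $e^{-\lambda t}\delta_0+\mathsf p_t(y)dy$. The kernel $J$ is a bounded mixture of functions $\mathbf 1_{B_r(0)}*\mathbf 1_{B_r(0)}$. So it is radially non-increasing, and its Fourier transform $\hat J$ is non-negative and integrable. Convolution preserves radial monotonicity, so $\mathsf p_t(y)\le C|y|^{-d}$. Moreover
\[
0\le\hat{\mathsf p}_t=e^{-\lambda t}(e^{t\hat J}-1)\le\min\{1,t\hat J\}e^{-t(\lambda-\hat J)},\qquad \lambda-\hat J(k)\ge c\min\{1,|k|^\alpha\}.
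\]
Hence $\|\mathsf p_t\|_\infty\le Ct^{-d/\alpha}$ for $t\ge1$. These two bounds on $\mathsf p_t$ give the two bounds on $\EE\jb{x+\xi_t}^{-a}$. For the first, split the integral at $|x+y|=|x|/2$, and for the second at $|x+y|=t^{1/\alpha}$.

By radial monotonicity, the total variation of the function $\mathsf p_t$ is $(d-1)\int\mathsf p_t(y)|y|^{-1}dy$. For $t\ge1$ this is at most $Ct^{-1/\alpha}$. Adding the contribution of the atom gives the first bound in (c). By \eqref{split} it implies, for $t\ge1$,
\[
\|P_t(x,\cdot)-Q_t(x,\cdot)\|\le Ct^{-1/\alpha}\EE\jb{\xi'_t}\le Ct^{1/2-1/\alpha}.
\]
Both bounds in (c) are trivial for $t<1$.

(d) For $a>0$ and a unit vector $e$, let
\[
\mathcal I(a)=\int_0^\infty r^{-d-1-a}|B_r(0)\cap B_r(e)|\,dr=\int_0^2x^{a-1}|B_1(0)\cap B_1(xe)|\,dx .
\]
The $x$-derivative of the last volume is $-\omega_{d-1}(1-x^2/4)^{(d-1)/2}$, where $\omega_k$ is the volume of the unit ball in $\RR^k$. Integrating by parts,
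\[
\mathcal I(a)=\omega_{d-1}\frac{2^a}a\,\mathrm B\Big(\frac{a+1}2,\frac{d+1}2\Big).
\]
For $|y|\ge2$ we have $K(y)=k_0|y|^{-\alpha}$ with $k_0=\sigma\mathcal I(\alpha)$. Our normalisation reads $C_{d,\alpha}=\sigma\mathcal I(d+\alpha)/\omega_d$. Let $X$ be the stable process. Writing it as a subordinated Brownian motion gives
\[
\EE|X_t|^{-\alpha}=\frac{m_\alpha}t,\qquad m_\alpha=\frac{2^{-\alpha}\Gamma(\frac{d-\alpha}2)}{\Gamma(\frac d2)\Gamma(1+\frac\alpha2)} .
\]

Let $t$ be large and $R=t^{1/\alpha-a}$, with $a>0$ small. In both $\EE K(\xi_{2t})$ and $k_0\EE|X_{2t}|^{-\alpha}$, replace the integrand by $k_0(|y|\vee R)^{-\alpha}$. By the density bounds, this costs $O(t^{-d/\alpha}R^{d-\alpha}+e^{-2\lambda t})$. By (c), the two new expectations differ by $O(R^{-\alpha}t^{-c})$. For small $a$, all these errors are smaller than $1/t$ by a power of $t$. So (d) holds with
\[
\theta=\frac{3\alpha}2k_0m_\alpha=\frac{3\alpha}2\,\omega_d\,C_{d,\alpha}\,m_\alpha\,\frac{\mathcal I(\alpha)}{\mathcal I(d+\alpha)} .
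\]
The reflection formula for the gamma function turns this into \eqref{theta}. \qed

\subsection{Large impacts}

\begin{lemma}\label{large}
There are $c,C>0$ such that $\pi(t)+\|\dip_t\|\le Ct^{-c}$ for all $u\in[u_0,1]$ and $t\ge1$.
\end{lemma}

\begin{proof}
Let $y$ be the separation of two lineages, killed when they merge. Take $\phi(y)=(1+|y|^2)^{a/2}$ with $0<a<1$. By the formula for $\cD$ with $N_B=2$, the generator applied to $\phi$ is
\[
-uK(y)\phi(y)+2\int J(z)\big(\phi(y+z)-\phi(y)\big)dz+u\int_{N_B=2}\sum_{i=1}^2(\phi-\phi^{i,B})\,\Lambda(dB).
\]
We claim that each of the last two terms is at most $CaK(y)\phi(y)$, with $C$ independent of $a$. In the middle term, for $|z|\le\jb y/2$ we use the symmetry of $J$ and $|D^2\phi|\le Ca\jb y^{a-2}$. For larger $z$ we use $\phi(y+z)-\phi(y)\le Ca\phi(y)|z|/\jb y$. In the last term, let $y'$ be the separation after resampling in a ball of radius $r$. Then $1-\phi(y')/\phi(y)\le a\log_+(3r/|y'|)$, and the average of this is at most $Ca$. The claim follows.

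For small $a$, depending on $u_0$, the function $\phi$ is therefore superharmonic. So the separation reaches $R$ before merging with probability at most $CR^{-a}$. While the separation is below $R$, the merger rate is at least $cu_0R^{-\alpha}$. Taking $R=t^{1/(2\alpha)}$ gives $\pi(t)\le Ct^{-c}$.

Finally, split the expectation defining $\dip_t$ according to whether $\tau_c\le\sqrt t$. Lemma~\ref{walk}(b),(c) give $\|\dip_t\|\le\pi(\sqrt t)+Ct^{-1/(2\alpha)}$.
\end{proof}

\end{document}
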